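\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bF}{\mathbf F}
\newcommand{\del}{\partial}
\newcommand{\Sc}{{}^{\circ}\Sigma}
\DeclareMathOperator{\gsh}{gsh}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\title{A product formula for $\Sigma$-invariants over an arbitrary ground ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 20J05, 13A18}
\keywords{Bieri-Neumann-Strebel-Renz invariant, $CAT(0)$ space, product formula, valuation, Novikov homology}

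\begin{document}

\begin{abstract}
Bieri and Geoghegan proved a product formula for the dynamical $\Sigma$-invariants of modules over $CAT(0)$ spaces, assuming that the ground ring is a field and that the invariants in dimension zero are the whole boundary. We remove the second assumption, and we give an exact formula over every commutative ground ring. The invariant is the intersection of local invariants, one for each valuation of the ring, and the product formula holds one valuation at a time. In particular this determines the Bieri-Renz invariants of a direct product over $\Z$, where the classical formula is false. Examples show that the $p$-adic valuations are needed, and that the formula fails for the geometric invariants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $R$ be a commutative ring with $1\neq0$, let $G$ act by isometries on a proper $CAT(0)$ space $M$, and let $A$ be an $RG$-module of type $FP_n$. In \cite{BG17}, which continues \cite{BG16}, Bieri and Geoghegan study two subsets of $\del M$: the geometric invariant $\Sigma^n(M;A)$ and the dynamical invariant $\Sc^n(M;A)$. A point lies in the second when its orbit closure lies in the first \cite[Theorem 1.1]{BG17}. If $G$ is finitely generated and translates $M=G_{ab}\otimes\R$, both are the Bieri-Renz invariant $\Sigma^n(G;A)$ of \cite{BR88}. We call this the classical case.

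Given a second triple $(H,M',A')$, one would like to know the invariants of the $G\times H$-module $A\otimes_RA'$ over $M\times M'$. The expected answer is
\begin{equation}\label{naive}
\Sc^n(M\times M';A\otimes_RA')^c=\bigcup_{p=0}^n\Sc^p(M;A)^c*\Sc^{n-p}(M';A')^c .
\end{equation}
Here $c$ denotes the complement, and the join $P*Q$ contains $P$ and $Q$.

In the classical case with trivial modules, the inclusion $\subseteq$ is due to Meinert (see \cite{Ge98}), and equality holds when $R$ is a field \cite{BG10}. For $R=\Z$, Sch\"utz \cite{Sch08} showed that equality holds for $n\le3$ and fails in general. In the $CAT(0)$ case, Theorem 1.5 of \cite{BG17} gives \eqref{naive} when $R$ is a field, $\Sc^0(M;A)=\del M$ and $\Sc^0(M';A')=\del M'$. These last conditions are strong; for non-zero modules they force both actions to be cocompact. The remarks following that theorem ask for a general formula. It should also cover the formula in dimension $0$ for abelian groups \cite{BGr82}, which needs no such conditions.

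The present paper gives such a formula, over every commutative ring.

\subsection{Quick definition of $\Delta^n_w(M;A)$}

By a \emph{valuation on $R$} we mean a map $w:R\to[0,\infty]$ with
\[
w(0)=\infty,\quad w(1)=0,\quad w(rs)=w(r)+w(s),\quad w(r+s)\ge\min\{w(r),w(s)\}.
\]
It induces a valuation, also called $w$, on the field of fractions $K_w$ of $R/w^{-1}(\infty)$. If $R$ is a field, the only valuation in this sense is the trivial one. On $\Z$ there are the trivial valuations of $\Q$ and of the fields $\mathbb F_p$, and the multiples $\lambda\operatorname{ord}_p$ with $\lambda>0$.

Fix $b\in M$. For $e\in\del M$ let $\beta_e$ be the Busemann function which vanishes at $b$ and increases towards $e$. The \emph{cone} on $\del M$ consists of $0$ and the formal multiples $\xi=\lambda e$ with $\lambda>0$; we put $\beta_0=0$ and $\beta_{\lambda e}=\lambda\beta_e$.

Take a based free resolution of $A$ with finitely generated $n$-skeleton and extend scalars to $K_w$. Give the term $a\cdot gx$, where $a\in K_w$, $g\in G$ and $x$ is a basis element, the height $w(a)+\beta_\xi(gb)$. The \emph{local invariant} $\Delta^n_w(M;A)$ is the set of points $\xi$ of the cone for which no $G$-finitary chain homotopy raises all heights in the $n$-skeleton by a definite amount. Details are in Section \ref{S:push}. If we keep the scalars $R$ and omit $w(a)$, the same words define the complement of $\Sc^n(M;A)$.

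The boundary of $M\times M'$ is the join of $\del M$ and $\del M'$, and the Busemann function of $\cos\theta\,e+\sin\theta\,e'$ is $\cos\theta\,\beta_e+\sin\theta\,\beta_{e'}$ \cite[II.8.24]{BH99}. So the cone on $\del(M\times M')$ is the product of the two cones, and $\beta_{(\xi,\xi')}=\beta_\xi+\beta_{\xi'}$.

\subsection{The main results}

\begin{thm}[Local-global principle]\label{A}
Let $A$ be an $RG$-module of type $FP_n$. Then
\[
\Sc^n(M;A)^c=\del M\cap\bigcup_w\Delta^n_w(M;A),
\]
where $w$ runs through the valuations on $R$.
\end{thm}

\begin{thm}[Product formula]\label{B}
Let $A$ and $A'$ be of type $FP_n$ over $RG$ and $RH$ respectively, with $\Tor_i^R(A,A')=0$ for $1\le i\le n$. For every valuation $w$ on $R$,
\[
\Delta^n_w(M\times M';A\otimes_RA')=\bigcup_{p=0}^n\Delta^p_w(M;A)\times\Delta^{n-p}_w(M';A').
\]
Hence, for $0\le\theta\le\frac\pi2$, the point $\cos\theta\,e+\sin\theta\,e'$ lies outside $\Sc^n(M\times M';A\otimes_RA')$ if and only if there are $w$ and $p$ with
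\[
\cos\theta\,e\in\Delta^p_w(M;A)\quad\text{and}\quad\sin\theta\,e'\in\Delta_w^{n-p}(M';A').
\]
\end{thm}

The condition on $\Tor$ holds if $n=0$, or if one of the modules is flat over $R$. We prove both theorems for chain complexes, so for the derived tensor product no condition is needed. Without the condition, $A\otimes_RA'$ need not be of type $FP_n$ (Remark \ref{R:tor}).

\begin{cor}\label{C}
If $R$ is a field, \eqref{naive} holds for all non-zero modules of type $FP_n$ and all isometric actions.
\end{cor}

In the classical case the points of the cone are the characters $\chi:G\to\R$. Let $\widehat{K_wG}{}^{\chi}$ be the completion of $K_wG$ with respect to $\sum a_gg\mapsto\min_g\{w(a_g)+\chi(g)\}$.

\begin{cor}\label{D}
Let $G$ and $H$ be finitely generated, let $A$ and $A'$ be as in Theorem \ref{B}, and let $\chi$ and $\chi'$ be characters of $G$ and $H$, not both zero. Then $[\chi+\chi']\notin\Sigma^n(G\times H;A\otimes_RA')$ if and only if there are a valuation $w$ on $R$ and integers $p,q\geq0$ with $p+q\le n$ such that
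\[
\Tor_p^{RG}(\widehat{K_wG}{}^{\chi},A)\ne0\quad\text{and}\quad\Tor_q^{RH}(\widehat{K_wH}{}^{\chi'},A')\neq0 .
\]
\end{cor}

The last two theorems show that the form of Theorem \ref{B} cannot be simplified.

\begin{thm}\label{E}
There are a group $G$ of type $F$ and an epimorphism $\chi:G\to\Z$ such that:
\begin{enumerate}[\rm(i)]
\item $[\pm\chi]\in\Sigma^n(G;K)$ for every field $K$ and every $n$, but $[\chi]\notin\Sigma^2(G;\Z)$;
\item for $\lambda,\lambda'>0$ and $n\ge4$, the point $[(\lambda\chi,\lambda'\chi)]$ lies outside $\Sigma^n(G\times G;\Z)$ if and only if $\lambda=\lambda'$.
\end{enumerate}
\end{thm}

Thus the complement of $\Sigma^n(G\times G;\Z)$ can meet an open join segment in a single point. No union of joins, of any subsets of the two spheres, can describe it.

\begin{thm}\label{F}
Formula \eqref{naive} becomes false if $\Sc$ is replaced by $\Sigma$. The inclusion $\subseteq$ fails for every $R$, with $n=1$, $G=H$ free of rank $2$, and $A=A'=R$.
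\end{thm}

\begin{Rems}
\begin{enumerate}[(1)]
\item The model for Theorem \ref{A}, and the source of the letter $\Delta$, is a theorem of Bieri and Groves \cite[Theorem 8.1]{BGr84}. For finitely generated abelian $G$ it describes $\Sigma^0(G;A)^c$ as a union indexed by the valuations on $R$. For general groups, valued fields have been used to bound $\Sigma^n(G;\Z)$ from above by means of tropical varieties \cite{PS10,Su21,LL25,LS26}, and $p$-adic valuations appear for this purpose in \cite{LL25}. Those bounds use local systems of finite rank and can be strict.
\item For groups of type $F_n$, the homotopical invariant $\Sigma^n(G\times H)$ is determined by $\Sigma^n(G\times H;\Z)$, $\Sigma^n(G)$ and $\Sigma^n(H)$. This is due to Meier, Meinert and VanWyk; see \cite[Theorem 1.1]{BG10}. So Corollary \ref{D} computes it too.
\item By \cite[Theorem B]{BR88}, the kernel of $\chi$ in Theorem \ref{E} is of type $FP_\infty$ over every field and not of type $FP_2$ over $\Z$. Groups of type $FP_2$ over every field but not over $\Z$ were first constructed by R.~Kropholler \cite{Kr21}.
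\end{enumerate}
\end{Rems}

\section{Finitary maps and pushes}\label{S:push}

This section adapts the language of \cite{BG17} to chain complexes and to valued coefficients.

\subsection{Controlled complexes}

Fix $n\ge0$. A \emph{complex} $\bF$ is a chain complex $(F_k)_{k\ge0}$ of free $RG$-modules with bases $X_k$, where $X_k$ is finite for $k\le n$. We put $F_{-1}=0$. The members of $GX_k$ are the \emph{$k$-cells}. Fix a point $\xi$ of the cone and give the cell $gx$ the height $\beta(gx)=\beta_\xi(gb)$.

We use two kinds of \emph{coefficients} $(S,w)$:
\begin{itemize}
\item $S=K_w$, where $w$ is a valuation on $R$;
\item $S=R$, with $w(0)=\infty$ and $w(r)=0$ for $r\ne0$.
\end{itemize}
In both cases $w(aa')\ge w(a)+w(a')$. When working over $S$ we keep the names $\bF$ and $F_k$ after extension of scalars, and all maps are $S$-linear. For a chain written in terms of cells $y$, and for a map $\varphi$, put
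\[
v\Big(\sum a_yy\Big)=\min_y\{w(a_y)+\beta(y)\},\qquad
\gsh(\varphi)=\inf_y\{v(\varphi y)-\beta(y)\},
\]
with $v(0)=\infty$. The second number is the \emph{guaranteed shift}. For maps whose guaranteed shift is not $-\infty$ we have $v(\varphi c)\ge v(c)+\gsh(\varphi)$, and therefore
\[
\gsh(\varphi\psi)\ge\gsh(\varphi)+\gsh(\psi),\qquad\gsh(\varphi+\psi)\ge\min\{\gsh(\varphi),\gsh(\psi)\}.
\]

A map $\varphi$ is \emph{$G$-finitary}, or just \emph{finitary}, if the set $\{g^{-1}\varphi(gx)\mid g\in G\}$ is finite for each basis element $x$. Equivariant maps are finitary, and so are sums, composites and tensor products of finitary maps. We will use the following two facts freely.

First, a finitary map with finitely generated domain has only finitely many distinct matrix entries with respect to the cells, and its guaranteed shift is greater than $-\infty$. The latter holds because $|\beta_\xi(ghb)-\beta_\xi(gb)|$ is bounded independently of $g$, for each $h\in G$.

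Second, a finitary map $\varphi$ with values in $\del F_{k+1}$ has the form $\del\alpha$ with $\alpha$ finitary. To see this, choose a preimage for each of the chains $g^{-1}\varphi(gx)$ that occur, and translate it back by $g$.

\subsection{The invariants}

Let $k\le n$. A \emph{push in degrees $\le k$} is a map
\[
\varphi=1-\del\sigma-\sigma\del
\]
on $F_0\oplus\dots\oplus F_k$, with $\sigma$ finitary of degree $1$, such that $\gsh(\varphi)>0$. Let $\Delta^k(M;\bF)$ be the set of $\xi$ for which there is no such push over $R$. Let $\Delta^k_w(M;\bF)$ be the set of $\xi$ for which there is none over $K_w$. These sets increase with $k$. When $\bF$ is a resolution of $A$ we write $\Delta^k_w(M;A)$; this is justified by Lemma \ref{L:inv} below.

In \cite[\S5]{BG17}, $\Sc^k(M;A)$ is defined as the set of $e\in\del M$ for which some finitary chain endomorphism $\varphi$ of the $k$-skeleton of a resolution $\bF$ induces $\mathrm{id}_A$ and has positive guaranteed shift. Every push is such a map. Conversely, such a map is a push: the second fact above, applied to $1-\varphi-\sigma\del$, constructs $\sigma$ degree by degree. Thus
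\begin{equation}\label{compare}
\Sc^k(M;A)^c=\del M\cap\Delta^k(M;\bF).
\end{equation}

\subsection{Pushing one degree at a time}

For $k\le n$ let $J_k$ be the set of endomorphisms of $F_k$ of the form $\del\alpha+\tau\del$, with $\alpha:F_k\to F_{k+1}$ and $\tau:F_{k-1}\to F_k$ finitary. It is an $S$-module. It is closed under composition, because
\[
(\del\alpha+\tau\del)(\del\alpha'+\tau'\del)=\del\alpha(\del\alpha'+\tau'\del)+\tau\del\tau'\del .
\]
Consider the condition
\begin{equation}\tag{$P_k$}
\text{some member of }1+J_k\text{ has positive guaranteed shift.}
\end{equation}
If it holds then, by taking powers, we find members of $1+J_k$ with arbitrarily large guaranteed shift.

The next lemma is a version of \cite[Lemma 12.2]{BG17}. The point is that $C$ does not depend on $L$.

\begin{lemma}\label{L:iter}
Let $0\le k\le n+1$, and suppose there is a push in degrees $<k$ (no condition if $k=0$). Then there is $C\ge0$ with the following property. For every real $L$ there is a finitary map $\sigma_L$ of degree $1$, zero in degrees $\ge k$, such that the chain map $\varphi_L=1-\del\sigma_L-\sigma_L\del$ has guaranteed shift $\ge L$ in degrees $<k$ and $\ge-C$ in degrees $\le n$. If $k\le n$, the restriction $\pi_L=1-\sigma_L\del$ of $\varphi_L$ to $F_k$ satisfies
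\begin{equation}\label{pi}
\pi_L\in1+J_k,\qquad\pi_L\del=\del,\qquad\gsh(\pi_L)\ge-C,\qquad\gsh(\del\pi_L)\ge L-C .
\end{equation}
\end{lemma}

\begin{proof}
Extend the given homotopy $\sigma$ by zero, and let $\varphi=1-\del\sigma-\sigma\del$ on all of $\bF$. Put $\sigma_L=\sigma(1+\varphi+\dots+\varphi^{m-1})$ with $m$ large. Then $\varphi_L=\varphi^m$, which has guaranteed shift $\ge L$ in degrees $<k$. Since $\sigma$ is zero except in degrees where $\varphi$ has positive guaranteed shift, $\gsh(\sigma_L)\ge\gsh(\sigma)$ for all $m$. The map $\varphi_L$ is $1-\sigma_L\del$ in degree $k$ and the identity in higher degrees, so it has a lower bound $-C$ independent of $L$. Finally $\del\pi_L=\varphi_L\del$, and we enlarge $C$ so that $\gsh(\del)\ge-C$ in degrees $\le n$.
\end{proof}

\begin{lemma}\label{L:deg}
Let $k\le n$. There is a push in degrees $\le k$ if and only if $(P_0),\dots,(P_k)$ hold.
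\end{lemma}

\begin{proof}
The conditions are clearly necessary. For the converse we may assume, by induction, that there is a push in degrees $<k$. Take $C$ from Lemma \ref{L:iter}, and take $\psi=1-\del\alpha-\tau\del$ on $F_k$ with $\gsh(\psi)>C$. Let $\sigma$ be $\sigma_L$ in degrees $<k$ and $\alpha\pi_L$ in degree $k$. Then $1-\del\sigma-\sigma\del$ is $\varphi_L$ in degrees $<k$, and in degree $k$ it is
\[
\pi_L-\del\alpha\pi_L=\psi\pi_L+\tau\del\pi_L .
\]
By \eqref{pi} the guaranteed shift is positive when $L$ is large.
\end{proof}

\begin{lemma}[Invariance]\label{L:inv}
The sets $\Delta^k(M;\bF)$ and $\Delta^k_w(M;\bF)$ depend only on the chain homotopy type of $\bF$ over $RG$, and not on the bases or the base point.
\end{lemma}

\begin{proof}
Let $u:\bF\to\bF'$ and $u':\bF'\to\bF$ be inverse equivariant homotopy equivalences. If $\psi\in1+J_k$ then $u\psi u'\in1+J'_k$, and $\gsh(u\psi u')\ge\gsh(\psi)+\gsh(u)+\gsh(u')$. So $(P_k)$ passes from $\bF$ to $\bF'$. A change of base point alters heights by a bounded amount, so it also preserves $(P_k)$. Now apply Lemma \ref{L:deg}.
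\end{proof}

\section{Characterization of $\Sc^n(M;A)$ in terms of the local invariants}

\subsection{Statement of the theorem}

In view of \eqref{compare}, Theorem \ref{A} is a special case of the following.

\begin{thm}\label{T:lg}
For every complex $\bF$ we have $\Delta^n(M;\bF)=\bigcup_w\Delta^n_w(M;\bF)$.
\end{thm}

The inclusion $\supseteq$ is immediate: since $w\ge0$ on $R$, a push over $R$ induces a push over $K_w$. For the other inclusion we measure how far each scalar can be pushed. This gives a pseudo-valuation on $R$, from which we extract a valuation.

\subsection{From pseudo-valuations to valuations}

A \emph{pseudo-valuation} is a map $\mu:R\to[0,\infty]$ which satisfies the axioms for a valuation, except that we only require $\mu(rs)\ge\mu(r)+\mu(s)$. A \emph{relation} is a finite list $(s;a_1,c_1,\dots,a_m,c_m)$ with $s,a_i\in R$ and $c_i\in\R$. We say that $\mu$ \emph{satisfies} it if
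\[
\mu(rs)\ge\min_i\{\mu(ra_i)+c_i\}\quad\text{for all }r\in R .
\]
The minimum of the empty set is $\infty$.

\begin{prop}\label{P:val}
For every pseudo-valuation $\mu$ there is a valuation $w\ge\mu$ which satisfies every relation that $\mu$ satisfies.
\end{prop}

Without the clause on relations this is due to Bergman \cite{Be71}; compare \cite[\S1.2]{Bk90}. The two regularizations used below are the standard ones. What has to be checked is that they preserve relations.

\begin{proof}
Let $\mathcal P$ be the set of pseudo-valuations $\ge\mu$ which satisfy every relation that $\mu$ satisfies. The pointwise supremum of a chain in $\mathcal P$ is a pointwise limit, and the defining inequalities pass to limits in $[0,\infty]$. So $\mathcal P$ has a maximal element $w$. We show that $w$ is a valuation.

\emph{Step 1: $w(r^k)=kw(r)$.} The sequence $w(r^k)$ is superadditive, so
\[
\bar w(r):=\lim_kw(r^k)/k=\sup_kw(r^k)/k
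\]
exists. Clearly $\bar w\ge w$, $\bar w(1)=0$ and $\bar w(rs)\ge\bar w(r)+\bar w(s)$.

Suppose $w$ satisfies $(s;a_1,c_1,\dots,a_m,c_m)$. Applying this relation $k$ times gives
\[
w(r^ks^k)\ge\min\Big\{w\Big(r^k\prod_ia_i^{k_i}\Big)+\sum_ik_ic_i\Big\}
\ge\min\sum_i\Big(w\big((ra_i)^{k_i}\big)+k_ic_i\Big),
\]
where the minima are over non-negative integers with $k_1+\dots+k_m=k$. Let $\lambda$ be a real number less than $\min_i\{\bar w(ra_i)+c_i\}$. There is a constant $D$ such that $w((ra_i)^j)+jc_i\ge j\lambda-D$ for all $i$ and all $j\ge0$. Hence $w((rs)^k)\ge k\lambda-mD$, and so $\bar w(rs)\ge\lambda$. Thus $\bar w$ satisfies the relation.

In particular $\bar w$ satisfies the relations $(a+a';a,0,a',0)$, which give the inequality for sums. So $\bar w\in\mathcal P$, and by maximality $\bar w=w$. This proves Step 1.

\emph{Step 2: $w(tr)=w(t)+w(r)$.} This is clear if $w(t)=\infty$. Otherwise the sequence $w(t^kr)-kw(t)$ is non-decreasing in $k$; call its limit $w_t(r)$. Then $w_t\ge w$, and $w_t(1)=0$ by Step 1. From $w(t^{2k}rs)\ge w(t^kr)+w(t^ks)$ we get $w_t(rs)\ge w_t(r)+w_t(s)$. Replacing $r$ by $t^kr$ in a relation satisfied by $w$ shows that $w_t$ satisfies it too. So $w_t\in\mathcal P$, and $w_t=w$. Therefore
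\[
w(r)\le w(tr)-w(t)\le w_t(r)=w(r).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:lg}}

Let $\xi\in\Delta^n(M;\bF)$, and let $k$ be least with $\xi\in\Delta^k(M;\bF)$. Over $R$ there is then a push in degrees $<k$, and $(P_k)$ fails. Let $C$ and $\pi_L$ be as in Lemma \ref{L:iter}. In this proof $J=J_k$ and $\gsh$ refer to $R$, while $\gsh_w$ refers to $K_w$. Define
\[
\mu(r)=\sup\{\gsh(\theta)\mid\theta\in r+J\},\qquad r\in R,
\]
where $r$ also denotes multiplication by $r$ on $F_k$. Taking $\theta=r$ shows that $\mu\ge0$ and $\mu(0)=\infty$. The failure of $(P_k)$ means that $\mu(1)=0$. Since $J$ is an $R$-module closed under composition, $\mu$ is a pseudo-valuation. Let $w$ be given by Proposition \ref{P:val}. We show that $(P_k)$ fails over $K_w$, so that $\xi\in\Delta^n_w(M;\bF)$.

Suppose instead that there is a map $\psi=1-\del\alpha-\tau\del$ over $K_w$ with $\gsh_w(\psi)>C$. The maps $\alpha$ and $\tau$ have finitely many distinct entries. Choose $s\in R$ with $w(s)<\infty$ such that the entries of $s\alpha$ and $s\tau$ lie in the image of $R$. Fix one lift to $R$ of each value that occurs, lifting $0$ to $0$. This gives finitary maps $\tilde\alpha$ and $\tilde\tau$ over $R$, and
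\[
\tilde\psi:=s-\del\tilde\alpha-\tilde\tau\del\in s+J
\]
induces $s\psi$ over $K_w$.

Let $a_1,\dots,a_m$ be the distinct non-zero entries of $\tilde\psi$. Let $\psi_i$ send a cell $y$ to the sum of those cells $y'$ which have coefficient $a_i$ in $\tilde\psi(y)$. Each $\psi_i$ is finitary and non-zero, so $c_i:=\gsh(\psi_i)$ is a real number, and
\[
\tilde\psi=\sum_ia_i\psi_i .
\]
Whenever $y'$ occurs in $\psi_i(y)$ we have $w(a_i)+\beta(y')\ge w(s)+\gsh_w(\psi)+\beta(y)$. Hence
\begin{equation}\label{strict}
w(a_i)+c_i-C>w(s)\quad\text{for all }i .
\end{equation}

We claim that
\begin{equation}\label{rel}
\mu(rs)\ge\min_i\{\mu(ra_i)+c_i-C\}\quad\text{for all }r\in R .
\end{equation}
Fix $r$, and choose any maps $\theta_i=ra_i-\del\alpha_i-\tau_i\del$ in $ra_i+J$. By \eqref{pi} we have $\pi_L\in1+J$ and $\pi_LJ\subseteq J$. Scalars commute with all maps, so modulo $J$
\[
rs\equiv rs\,\pi_L\equiv r\,\pi_L\tilde\psi=\sum_ira_i\,\pi_L\psi_i
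\equiv\sum_i\big(\theta_i\pi_L\psi_i+\tau_i(\del\pi_L)\psi_i\big).
\]
By \eqref{pi} again, the two terms with index $i$ have guaranteed shifts at least
\[
\gsh(\theta_i)-C+c_i\qquad\text{and}\qquad\gsh(\tau_i)+L-C+c_i .
\]
Letting $L\to\infty$ gives $\mu(rs)\ge\min_i\{\gsh(\theta_i)+c_i-C\}$. Taking the supremum over the $\theta_i$ proves \eqref{rel}.

Now \eqref{rel} is a relation satisfied by $\mu$, so it is satisfied by $w$. For $r=1$ this contradicts \eqref{strict}, since $w(s)<\infty$. \qed

\section{Products}

Let $\bF$ and $\bF'$ be complexes over $RG$ and $RH$. Then $\bF''=\bF\otimes_R\bF'$ is a complex over $R[G\times H]$. Its cells are the products $y\otimes y'$, and the height of such a cell with respect to $(\xi,\xi')$ is $\beta(y)+\beta'(y')$. We write $v$ for the height of chains in all three complexes.

\begin{thm}\label{T:prod}
For every valuation $w$ on $R$,
\[
\Delta^n_w(M\times M';\bF\otimes_R\bF')=\bigcup_{p=0}^n\Delta^p_w(M;\bF)\times\Delta^{n-p}_w(M';\bF').
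\]
\end{thm}

We work over $K=K_w$. The following lemma, which is Gaussian elimination with pivots, is the step that requires a field. The \emph{support} of a subspace is the set of cells occurring in its members.

\begin{lemma}\label{L:pivot}
Let $V$ be a $K$-vector space with a basis of cells having real heights, and let $U\le V$ be finite-dimensional. There is a set $E\subseteq\supp U$ such that the cells outside $E$ span a complement of $U$, and the projection $P$ onto this complement along $U$ satisfies $v(Pc)\ge v(c)$ for all $c\in V$.
\end{lemma}

\begin{proof}
We use induction on $\dim U$, the case $U=0$ being trivial. Take $0\ne u\in U$ and a cell $y$ at which the minimum defining $v(u)$ is attained. Scale $u$ so that $y$ has coefficient $1$; then $v(u)=\beta(y)$. Put $P_1c=c-c_yu$, where $c_y$ is the coefficient of $y$ in $c$. Then $v(P_1c)\ge v(c)$, and $P_1$ projects $V$ along $Ku$ onto the span of the other cells. In that span, apply the induction hypothesis to $P_1U\subsetneq U$, and compose the two projections.
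\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prod}]
Fix $(\xi,\xi')$. Let $p$ be least with $\xi\in\Delta^p_w(M;\bF)$, and let $q$ be least with $\xi'\in\Delta^q_w(M';\bF')$. In each case use the value $n+1$ if there is no such integer $\le n$. We must show that $\bF''$ has a push in degrees $\le n$ if and only if $p+q>n$. Apply Lemma \ref{L:iter} to $\bF$ with $k=p$ and to $\bF'$ with $k=q$, using a common constant $C$.

\emph{Case 1: $p+q>n$.} Here we follow the proof of Meinert's inequality in \cite[\S12]{BG17}. We have $\varphi_L\otimes\varphi'_L=1-\del\sigma''-\sigma''\del$, where
\[
\sigma''(c\otimes c')=\sigma_Lc\otimes c'+(-1)^{\deg c}\varphi_Lc\otimes\sigma'_Lc'
\]
is finitary. If $i+j\le n$ then $i<p$ or $j<q$. So $\varphi_L\otimes\varphi'_L$ has guaranteed shift at least $L-C$ on $F_i\otimes F'_j$, and it is a push when $L>C$.

\emph{Case 2: $p+q\le n$.} By Lemma \ref{L:deg}, $(P_p)$ fails for $\bF$ and $(P_q)$ fails for $\bF'$. Suppose that $(P_{p+q})$ holds for $\bF''$. Choose $\psi=1-\del\alpha-\tau\del$ on $F''_{p+q}$ with $\gsh(\psi)>C+1$. Then choose $L$ with $\gsh(\tau)+L>C+1$, and let $\pi=\pi'_L:F'_q\to F'_q$. We will find a chain and a linear form on $\bF'$ which together carry $\psi$ over to $\bF$.

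The map $\alpha\circ(1\otimes\pi)$ on $F_p\otimes F'_q$ is finitary and has finitely generated domain. So there is a finite set $Z$ of $(q+1)$-cells of $\bF'$ with the following property:
\begin{equation}\label{Z}
\begin{gathered}
\text{for $c\in F_p$, $h\in H$ and $x'\in X'_q$, the component of $\alpha(c\otimes\pi(hx'))$}\\
\text{in $F_p\otimes F'_{q+1}$ lies in $F_p\otimes\Span(hZ)$.}
\end{gathered}
\end{equation}
Let $U=\del(\Span Z)$. For each $q$-cell $y=hx'$ let $P_y$ be a projection of $F'_q$ with kernel $hU$, as in Lemma \ref{L:pivot}. The projection $h^{-1}P_yh$ is determined by a subset of the finite set $\supp U$, so only finitely many of these occur. It follows that the linear map $\psi'$ defined on cells by $\psi'(y)=P_y\pi(y)$ is finitary. Since $\pi-\psi'$ has values in $\del F'_{q+1}$, we have $\psi'\in1+J'_q$.

Because $(P_q)$ fails for $\bF'$, $\gsh(\psi')\le0$. So we can fix a cell $y=hx'$ such that $z:=\pi(y)$ satisfies
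\[
v(P_yz)<\beta'(y)+1 .
\]
Let $y_0$ be a cell at which $v(P_yz)$ is attained, and let $a\ne0$ be its coefficient in $P_yz$. Define $f:F'_q\to K$ by letting $f(c')$ be $a^{-1}$ times the coefficient of $y_0$ in $P_yc'$. Then
\begin{equation}\label{f}
f(z)=1,\qquad f(hU)=0,\qquad w(f(c'))\ge v(P_yc')-v(P_yz)\ge v(c')-\beta'(y)-1 .
\end{equation}
Extend $f$ by zero to the other degrees.

Define $G$-equivariant maps $\iota,\eta:\bF\to\bF''$ and $\rho:\bF''\to\bF$ by
\[
\iota(c)=c\otimes z,\qquad\eta(c)=(-1)^{\deg c}c\otimes\del z,\qquad\rho(c\otimes c')=f(c')\,c .
\]
Then $\rho\iota=1$ and $\del\iota=\iota\del+\eta$. By \eqref{pi} and \eqref{f},
\[
\gsh(\iota)\ge\beta'(y)-C,\qquad\gsh(\eta)\ge\beta'(y)+L-C,\qquad\gsh(\rho)\ge-\beta'(y)-1 .
\]
We also have $(\rho\del-\del\rho)(c\otimes c')=\pm f(\del c')c$, which is zero unless $\deg c'=q+1$. By \eqref{Z} and $f(hU)=0$, it follows that $\rho\del\alpha\iota=\del\rho\alpha\iota$ on $F_p$. Therefore, on $F_p$,
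\[
1=\rho(\del\alpha+\tau\del+\psi)\iota=\del(\rho\alpha\iota)+(\rho\tau\iota)\del+\rho\tau\eta+\rho\psi\iota .
\]
The maps $\rho\alpha\iota$ and $\rho\tau\iota$ are $G$-finitary, because $z$ is a fixed finite chain. So $\rho\tau\eta+\rho\psi\iota\in1+J_p$. The two summands have guaranteed shifts at least
\[
\gsh(\tau)+L-C-1>0\qquad\text{and}\qquad\gsh(\psi)-C-1>0 .
\]
Thus $(P_p)$ holds for $\bF$, a contradiction. Hence $(P_{p+q})$ fails for $\bF''$, and there is no push in degrees $\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\bF$ and $\bF'$ be resolutions of $A$ and $A'$. They are free over $R$, so $H_i(\bF'')=\Tor^R_i(A,A')$. By hypothesis the $(n+1)$-skeleton of $\bF''$ extends to a free resolution of $A\otimes_RA'$. Pushes in degrees $\le n$ involve only this skeleton. Now apply Theorems \ref{T:prod} and \ref{A}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
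The only valuation $w$ on the field $R$ is the trivial one. So $\Delta^p_w(M;A)$ is invariant under positive scaling, and it meets $\del M$ in $\Sc^p(M;A)^c$. It also contains $0$. Indeed, for $\xi=0$ every non-zero chain has height $0$, so a push is the zero map; this would give $F_0=\del F_1$ and $A=0$. Thus $\Delta^p_w(M;A)$ is the cone on $\Sc^p(M;A)^c$, with its vertex, and similarly for $A'$. The product of two such cones is the cone on the join, so Theorem \ref{B} gives \eqref{naive}.
\end{proof}

\begin{Rem}\label{R:tor}
Here is why Theorem \ref{B} needs a condition on $\Tor$. Let $G$ be the direct product of two free groups of rank $2$. It has a finitely generated subgroup which is not of type $FP_2$ over $\mathbb F_2$. So there is a map $f:Q_1\to Q_0$ of finitely generated free $\mathbb F_2G$-modules whose kernel is not finitely generated. Lift $Q_1$ to a free $(\Z/4)G$-module $\tilde Q_1$, and put
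\[
A=(\tilde Q_1\oplus Q_0)/\{(2u,-f(\bar u))\mid u\in\tilde Q_1\}.
\]
This is an extension of $Q_1$ by $Q_0$, so it is of type $FP_\infty$ over $\Z G$. But $A\otimes\Z/2=Q_1\oplus\operatorname{coker}f$ is not of type $FP_2$.
\end{Rem}

\section{Connections with Novikov homology}

In this section we assume that $\chi(g)=\beta_\xi(gb)$ is a homomorphism, as it is in the classical case. For coefficients $(S,w)$, let $N$ be the completion of the ring $SG$ with respect to $v$. For $S=R$ this is the usual Novikov ring. For $S=K_w$ it is $\widehat{K_wG}{}^\chi$, whose elements are the series $\sum a_gg$ with coefficients in the completion of $K_w$ and $w(a_g)+\chi(g)\to\infty$. The next proposition is proved by the familiar argument of Sikorav and Schweitzer; see the appendix to \cite{B07}.

\begin{prop}\label{P:nov}
For $k\le n$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item there is a push over $S$ in degrees $\le k$;
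\item $H_i(N\otimes_{RG}\bF)=0$ for $i\le k$;
\item there is a push over $S$ in degrees $\le k$ whose homotopy is $G$-equivariant.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (i). For $i\le k$ the module $N\otimes_{RG}F_i$ is the completion of $F_i$. The homotopy $\sigma$ takes values in a summand generated by finitely many basis elements. So $\sigma$ and $\varphi$ extend by continuity, and the identity $1-\varphi=\del\sigma+\sigma\del$ persists. If $z$ is an $i$-cycle, then $u=\sum_{j\ge0}\varphi^jz$ converges to a cycle, and $z=(1-\varphi)u=\del\sigma u$. This gives (ii).

Assume (ii). The complex $N\otimes_{RG}\bF$ of free $N$-modules has a contraction in degrees $\le k$, given by finitely many elements of $N$. Replacing these by close enough elements of $SG$ gives an equivariant $\sigma$ such that $v(x-\del\sigma x-\sigma\del x)>0$ for every basis element $x$ of degree $\le k$. By equivariance this is a push, which gives (iii). Finally, (iii) implies (i) trivially.
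\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
For $S=R$, condition (iii) is the criterion of \cite[Theorem 4.1]{BR88} for membership in the Bieri-Renz invariant. For $S=K_w$, the proposition says that $\chi\in\Delta^k_w(M;A)$ if and only if $\Tor_i^{RG}(\widehat{K_wG}{}^\chi,A)\ne0$ for some $i\le k$. Now apply Theorems \ref{T:lg} and \ref{B}.
\end{proof}

\section{Examples}

\subsection{The $p$-adic valuations are needed}

We prove Theorem \ref{E}. Let $\Lambda=\Z[t^{\pm1}]$. The presentation complex of $\langle s,t\mid tst^{-1}s^{-2}\rangle$ has an infinite cyclic cover whose reduced homology is concentrated in degree $1$. There it is $\Lambda/(t-2)$, for a suitable generator $t$ of the deck group. Replace the presentation complex by a homotopy equivalent finite simplicial complex, subdivide barycentrically, and let $\Omega$ be the corresponding cover. Then $\Omega$ is a flag complex, and $\langle t\rangle$ acts freely on its simplices with finitely many orbits.

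Let $\Gamma$ be the right-angled Artin group generated by the vertices $u$ of $\Omega$, in which adjacent vertices commute. Put $G=\Gamma\rtimes\langle t\rangle$; this is a graph-wreath product in the sense of \cite{KM16}. Define $\chi:G\to\Z$ by $\chi(t)=\chi(u)=1$ for all $u$.

The universal cover of the Salvetti complex of $\Gamma$ is contractible (see \cite{BB97}). Its cellular chains form an exact sequence of $\Z G$-modules $\cdots\to D_1\to D_0\to\Z\to0$, with
\begin{gather*}
D_k=\Z G\otimes_\Lambda\widetilde C_{k-1}(\Omega),\\
\del(g\otimes[u_1,\dots,u_k])=\sum_i(-1)^{i-1}g(u_i-1)\otimes[u_1,\dots,\widehat{u_i},\dots,u_k].
\end{gather*}
Here $\widetilde C_*(\Omega)$ is the augmented simplicial chain complex. For $k\ge1$ the module $D_k$ is free of finite rank, and it is zero for large $k$. The module $D_0=\Z G/\Z G(t-1)$ has a finite free resolution of length $1$. So $\Z$ has a finite free resolution over $\Z G$. Also $G$ is finitely presented, by $t$ together with one generator for each orbit of vertices and one relation for each orbit of edges. Hence $G$ is of type $F$.

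\begin{lemma}\label{L:ex}
Let $(K,w)$ be a valued field, let $\lambda\ne0$ be real, and let $N=\widehat{KG}{}^{\lambda\chi}$. If $w(2)\neq\lambda$ then $\Tor_*^{\Z G}(N,\Z)=0$. If $w(2)=\lambda$ then the first non-zero group $\Tor_k^{\Z G}(N,\Z)$ occurs for $k=2$.
\end{lemma}

\begin{proof}
For $g\in G$ and $a\in K$ with $w(a)\ne\lambda\chi(g)$, a geometric series shows that $g-a$ is a unit of $N$. In particular $t-1$ and all $u-1$ are units. Hence $\Tor_*^{\Z G}(N,D_0)=\Tor_*^\Lambda(N,\Z)=0$, and so $N\otimes_{\Z G}D_*$ computes $\Tor^{\Z G}_*(N,\Z)$. The map
\[
\nu\otimes[u_1,\dots,u_k]\longmapsto\nu(u_1-1)\cdots(u_k-1)\otimes[u_1,\dots,u_k]
\]
is an isomorphism from this complex to $N\otimes_\Lambda\widetilde C_{*-1}(\Omega)$ with the simplicial differential. The modules $\widetilde C_j(\Omega)$ are free over $\Lambda$ for $j\ge0$, and $\Tor_*^\Lambda(N,\widetilde C_{-1}(\Omega))=0$. Therefore
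\[
\Tor_k^{\Z G}(N,\Z)\cong\Tor_{k-2}^\Lambda\big(N,\Lambda/(t-2)\big).
\]
This is zero for $k<2$, and it is zero for all $k$ if $w(2)\neq\lambda$.

For $k=2$ it is $N/N(t-2)$. Suppose that $w(2)=\lambda$ and $\nu(t-2)=1$, and let $a_j$ be the coefficient of $t^j$ in $\nu$. Then $a_{j-1}-2a_j$ is $1$ for $j=0$ and is $0$ otherwise. The series $\sum_ja_j2^j$ converges in the completion of $K$, because $w(a_j2^j)=w(a_j)+j\lambda\to\infty$ as $|j|\to\infty$. Multiplying the $j$th equation by $2^j$ and summing gives $0=1$. So $N/N(t-2)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
For a trivial valuation, $w(2)$ is $0$ or $\infty$. So Lemma \ref{L:ex} and Proposition \ref{P:nov} give $[\pm\chi]\in\Sigma^n(G;K)$ for all $K$ and $n$. Over $\Z$, and for $\lambda>0$, they show that $\lambda\chi\in\Delta^k_w(M;\Z)$ if and only if $k\ge2$ and $w=\lambda\operatorname{ord}_2$. Part (i) now follows from Theorem \ref{T:lg}, and part (ii) from Corollary \ref{D}.
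\end{proof}

\subsection{The geometric invariants}

We prove Theorem \ref{F}. We need two things from the definition of the geometric invariants in \cite[\S6]{BG17}. A point lies in $\Sigma^0(M;A)$ when every element of $A$ is represented by $0$-chains of arbitrarily large height. If it lies in $\Sigma^1(M;A)$, then for each $h$ there is $h'$ such that every augmented $0$-cycle of height $\ge h$ bounds a chain of height $\ge h'$.

Let $G$ be free on $s$ and $t$, let $T$ be its Cayley tree, and define $\chi:G\to\Z$ by $\chi(s)=\chi(t)=1$. Let $g\in G$ act on $M=T\times T$ as $(g,s^{\chi(g)})$, and take $b=(1,1)$. Consider the ends $e_1=(st^{-1})^\infty$ and $e_2=t^\infty$ of $T$, and put $e=\frac1{\sqrt5}e_1+\frac2{\sqrt5}e_2\in\del M$. Then $\beta_e(gb)=f(g)/\sqrt5$, where
\[
f(g)=\beta_{e_1}(g)-2|\chi(g)| .
\]
Since $f((st^{-1})^m)=2m$, we have $e\in\Sigma^0(M;R)$.

Let $e''\in\del(M\times M)$ be the midpoint of the segment joining the two copies of $e$. It lies in neither $\Sigma^0(M;R)^c*\Sigma^1(M;R)^c$ nor $\Sigma^1(M;R)^c*\Sigma^0(M;R)^c$. So it suffices to show that $e''\notin\Sigma^1(M\times M;R)$. As a resolution for $G\times G$ we use the cellular chains of the product of two Cayley trees. Up to the factor $1/\sqrt{10}$, the vertex $(g,g')$ has height $f(g)+f(g')$. The height of an edge differs by a bounded amount from the heights of its endpoints.

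For $k,m\ge1$ let $p=(st^{-1})^{k+m}t^{-k}$, and let $D$ be the set of reduced words beginning with $p$. If $pu$ is reduced, then $\beta_{e_1}(pu)=2m+k-|u|$ and $|\chi(pu)|\ge k-|u|$. Hence
\[
f\le2m\ \text{ on }D,\qquad f(ps^k)=2m,\qquad f(p)=2m-k .
\]
Put $g=ps^k\in D$ and $g_0=(st^{-1})^m\notin D$. The cycle $z=(g,g)-(g_0,g_0)$ has height $4m$. Its coefficients on $D\times D$ add up to $1$, so any chain with boundary $z$ contains an edge with exactly one endpoint in $D\times D$. That endpoint has a coordinate equal to $p$, so its height is at most $4m-k$. Since $k$ is arbitrary, there is no lower bound for the heights needed to fill cycles of height $4m$. Thus $e''\notin\Sigma^1(M\times M;R)$. \qed

\end{document}
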